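\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand*\R{\mathbb{R}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\C{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{The sign problem for the clamped elliptic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first eigenfunction of the bilaplacian with clamped boundary conditions changes sign on every ellipse whose axis ratio is at least $90$, and on every sufficiently eccentric ellipsoid in any dimension. The proofs are by duality: a nonnegative eigenfunction would be a positive measure annihilating an explicit family of test functions. We then show that the number of nodal domains of the first eigenfunction of an ellipse grows at least linearly with the axis ratio. The same holds for every stretched symmetric plate that tapers at its ends, with no regularity assumption on its profile beyond continuity.
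\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded connected open set. The vibration modes of a plate clamped along $\partial\Omega$ are the nonzero real solutions of
\begin{equation}\label{eigen}
\left\{
\begin{array}{l}
\Delta^2\varphi=\Gamma\varphi\quad\text{in }\Omega,\\
\varphi\in H^2_0(\Omega).
\end{array}
\right.
\end{equation}
The smallest eigenvalue is
\begin{equation}\label{rayleigh}
\Gamma_1(\Omega)=\min\Big\{\int_\Omega|\Delta v|^2\;:\;v\in H^2_0(\Omega),\ \int_\Omega v^2=1\Big\},
\end{equation}
and a \emph{first eigenfunction} is any solution of \eqref{eigen} with $\Gamma=\Gamma_1(\Omega)$. Its \emph{nodal domains} are the connected components of $\{\varphi\ne0\}$ in $\Omega$.

In his work on Rayleigh's conjecture, Szeg\H{o} \cite{Sz} assumed that the first eigenfunction has a fixed sign. This is true for balls, by the positivity of Boggio's Green function \cite{Bo}, and for small smooth perturbations of the disc \cite{GS96}. It is false for annuli with a small hole \cite{CDS} and for rectangles \cite{Co,Wi}. Kozlov, Kondrat'ev and Maz'ya \cite{KKM} showed that it also fails for some smooth convex domains, obtained from the oscillation of solutions near a conical point. Which domains have the fixed sign property is the subject of Sweers' survey \cite{Sw}; see also \cite{GGS}.

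The ellipse is the classical test case. Garabedian \cite{Ga} proved in 1951 that the \emph{Green function} of a sufficiently eccentric ellipse changes sign. This does not decide the question for the eigenfunction, whose sign survives the loss of positivity of the Green function \cite{GS99}. An ellipse has neither holes nor corners, and its deflection under a uniform load is positive for every eccentricity, being a multiple of the square of its defining polynomial. To our knowledge it has remained undecided whether the first eigenfunction has a fixed sign on all ellipses. Our first result answers this in the negative.

\begin{theorem}[Ellipses]\label{main1}
Let $E=\{(x,y)\in\R^2:\ x^2/a^2+y^2/b^2<1\}$ with $a\ge 90\,b>0$. Then every first eigenfunction of $E$ takes both signs in each of the two caps $E\cap\{x>0.9\,a\}$ and $E\cap\{x<-0.9\,a\}$.
\end{theorem}

The phenomenon occurs in every dimension, whatever the intermediate axes are.

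\begin{theorem}[Ellipsoids]\label{main2}
For every $n\ge2$ there is a constant $A(n)$ with the following property. If the ratio of the longest to the shortest axis of an ellipsoid in $\R^n$ exceeds $A(n)$, then each of its first eigenfunctions takes both signs.
\end{theorem}

In the second part of the paper we count nodal domains. Let $w:[-1,1]\to[0,\infty)$ be continuous and positive on $(-1,1)$, with $w(\pm1)=0$, and put
\begin{equation}\label{stretched}
\Omega_a:=\{(x,y)\in\R^2:\ |x|<a,\ |y|<w(x/a)\}.
\end{equation}
The choice $w(t)=\sqrt{1-t^2}$ gives the ellipse with axis ratio $a$.

\begin{theorem}[Nodal domains]\label{main3}
There are $c>0$ and $a_0$, depending only on $w$, such that for $a\ge a_0$ every first eigenfunction of $\Omega_a$ has at least $ca$ nodal domains.
\end{theorem}

In particular, no bound of Courant type holds for clamped ellipses, already for the first eigenvalue. We do not determine the smallest axis ratio at which the sign change appears. The number $90$ is not optimal, and the constants in Theorems \ref{main2} and \ref{main3} come from compactness arguments.

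All three results reflect the same mechanism. Far from the centre, a long plate resembles a cylinder that is too narrow to carry waves at the given frequency. The eigenfunction decays along this cylinder, and for the bilaplacian none of the possible decay exponents is real. The oscillation of biharmonic functions in a strip goes back to Duffin \cite{Du}, and the link between nonreal exponents and sign changes is the principle behind \cite{Co,KKM}. The difficulty here is that the oscillation takes place where the eigenfunction is exponentially small, out of reach of an expansion in powers of $1/a$.

Theorem \ref{main1} is proved in Section \ref{sec-ellipse} with a single test function. It is the square of the defining polynomial times a function of $x$, a form that Shapiro and Tegmark \cite{ST} used for the Green function. In Section \ref{sec-ellipsoid} similar test functions give a Harnack inequality, and Theorem \ref{main2} follows from a fixed ray argument of the kind used for positive solutions of second order equations \cite{Ag,CG}. Theorem \ref{main3} is proved in Section \ref{sec-nodal}, where a weighted maximum, in the spirit of Simon's three annulus lemma \cite{Si}, limits the rate of decay. Elementary facts on exponential polynomials are gathered in Appendix \ref{app}.

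\section{The eccentric ellipse}\label{sec-ellipse}

Throughout the paper eigenfunctions are extended by zero outside $\Omega$. They are real analytic in $\Omega$, so they do not vanish identically on any nonempty open subset of $\Omega$.

\subsection{The dual criterion}

\begin{lemma}\label{dual}
Let $E=\{\rho>0\}$ be an ellipsoid, where $\rho$ is a quadratic polynomial, and let $\varphi$ solve \eqref{eigen} in $E$. Then for every $f\in C^4(\R^n)$,
\begin{equation}\label{orth}
\int_E\varphi\,(\Delta^2-\Gamma)(\rho^2f)=0.
\end{equation}
If $(\Delta^2-\Gamma)(\rho^2f)$ is positive in a nonempty open set $U\subset E$ and zero in $E\setminus U$, then $\varphi$ takes both signs in $U$.
\end{lemma}

\begin{proof}
The function $\psi=\rho^2f$ lies in $C^4(\overline E)$ and vanishes on $\partial E$ together with its gradient, so $\psi\in H^2_0(E)$. Hence $\Gamma\int\varphi\psi=\int\Delta\varphi\,\Delta\psi=\int\varphi\,\Delta^2\psi$, where the last equality uses $\varphi\in H_0^2(E)$. Under the additional assumption, a function $\varphi$ of one sign in $U$ would vanish in $U$ by \eqref{orth}, which is impossible.
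\end{proof}

We will apply the lemma with the help of the product rule
\begin{equation}\label{product}
\Delta^2(Pf)=P\Delta^2f+4\nabla P\cdot\nabla\Delta f+2\Delta P\,\Delta f+4\nabla^2P:\nabla^2f+4\nabla\Delta P\cdot\nabla f+f\Delta^2P .
\end{equation}
We also need a rough bound on the eigenvalue.

\begin{lemma}\label{upper}
If $\Omega\subset\R^2$ contains a translate of $(-l,l)\times(-h,h)$, then
$$\Gamma_1(\Omega)\le\frac{31.5}{h^4}+\frac{18}{h^2l^2}+\frac{31.5}{l^4}.$$
\end{lemma}

\begin{proof}
For $g(t)=(1-t^2)^2$ on $(-1,1)$ we have $\int g'^2=3\int g^2$ and $\int g''^2=31.5\int g^2$. It suffices to insert a normalized translate of $g(x/l)g(y/h)$ in \eqref{rayleigh}.
\end{proof}

\subsection{An explicit test function}

\begin{proof}[Proof of Theorem \ref{main1}]
By scaling we may assume $b=1$ and $a\ge90$. By symmetry it is enough to treat the cap $U=E\cap\{x>0.9\,a\}$. Lemma \ref{upper} with $l=a/5$ and $h^2=24/25$ gives $\Gamma:=\Gamma_1(E)<35$. Set
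$$\varepsilon=a^{-2},\qquad \rho=1-\varepsilon x^2-y^2,\qquad f(x)=(x-0.9\,a)_+^{30}.$$
By Lemma \ref{dual}, it suffices to show that $(\Delta^2-\Gamma)(\rho^2f)>0$ in $U$.

\medskip
\noindent{\bf Step 1.} \emph{Reduction to a quadratic inequality.} For $P=\rho^2$ we have
$$P_x=-4\varepsilon x\rho,\qquad P_{xx}=8\varepsilon^2x^2-4\varepsilon\rho,\qquad \Delta P=8y^2+8\varepsilon^2x^2-4(1+\varepsilon)\rho,$$
so that \eqref{product} becomes
\begin{equation}\label{explicit}
\begin{aligned}
\Delta^2(\rho^2f)={}&\rho^2f''''-16\varepsilon x\rho f'''+\big(16y^2+48\varepsilon^2x^2-8(1+3\varepsilon)\rho\big)f''\\
&+32\varepsilon x(1+3\varepsilon)f'+(24+16\varepsilon+24\varepsilon^2)f.
\end{aligned}
\end{equation}
At a point of $U$ put $\kappa=30/(x-0.9\,a)$. Then
$$f'=\kappa f,\qquad f''=\tfrac{29}{30}\kappa^2f,\qquad f'''=\tfrac{203}{225}\kappa^3f,\qquad f''''=\tfrac{203}{250}\kappa^4f .$$
We introduce the nonnegative quantities
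$$R=\kappa^2\rho,\qquad Y=\kappa^2y^2,\qquad u=\kappa\varepsilon x .$$
In $U$ we have $0<\rho<0.19$, hence $\Gamma\rho^2<1.3$. Since $\varepsilon\le1/8100$, formula \eqref{explicit} yields
$$\frac{(\Delta^2-\Gamma)(\rho^2f)}{f}\ \ge\ F:=0.81R^2-(14.44u+7.74)R+15.4Y+46u^2+32u+22.7 .$$
We prove that $F>0$ by distinguishing two cases.

\medskip
\noindent{\bf Step 2.} \emph{The case $u\le0.1$.} Dropping $Y$ and minimizing over $R\in\R$, we find
$$F\ge-\frac{(7.22u+3.87)^2}{0.81}+46u^2+32u+22.7\ge4.2-37u-18.4u^2>0.3 .$$

\medskip
\noindent{\bf Step 3.} \emph{The case $u>0.1$.} Let $T=R+Y$. We substitute $Y=T-R$ and minimize again over $R\in\R$:
\begin{align*}
F&\ge15.4T-\frac{(7.22u+11.57)^2}{0.81}+46u^2+32u+22.7\\
&\ge15.4T-18.4u^2-174.3u-142.6\ \ge\ 15.4T-16022u^2,
\end{align*}
where the last inequality uses $1<10u$. In terms of $X=x/a\in(0.9,1)$,
$$u=\frac{30X}{a^2(X-0.9)},\qquad T=\kappa^2(1-X^2)=a^2u^2\,\frac{1-X^2}{X^2}.$$
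The condition $u>0.1$ gives $X-0.9<300X/a^2\le X/27$, that is, $X<243/260$. Therefore $(1-X^2)/X^2>0.144$ and $T>1166u^2$. As $15.4\cdot1166>17900$, we conclude that $F>0$.
\end{proof}

\section{Ellipsoids in any dimension}\label{sec-ellipsoid}

In this section points of $\R^n=\R^m\times\R^d$ are written $(x,y)$, with $m,d\ge1$. The variable $x$ will run along the long axes.

\subsection{Absence of real exponents on a small cross-section}

\begin{lemma}\label{rellich}
Let $\omega\subset\{|y|\le r\}$ be an open subset of $\R^d$. For every $s\in\R$ and every real $\chi\in H^2_0(\omega)$,
$$\|\Delta\chi+s\chi\|_{L^2}\ge\frac{d}{2r^2}\,\|\chi\|_{L^2}.$$
\end{lemma}

\begin{proof}
We may assume $0\ne\chi\in C^\infty_c(\omega)$. Let $Z=2y\cdot\nabla\chi+d\chi$. Integration by parts gives
$$\int\chi Z=0,\qquad \int Z\,\Delta\chi=-2\int|\nabla\chi|^2 .$$
The first identity shows that $\|Z\|^2+d^2\|\chi\|^2=4\|y\cdot\nabla\chi\|^2\le4r^2\|\nabla\chi\|^2$. Using both identities,
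$$2\|\nabla\chi\|^2=-\int Z\,(\Delta\chi+s\chi)\le2r\|\nabla\chi\|\,\|\Delta\chi+s\chi\| .$$
Hence $\|\Delta\chi+s\chi\|\ge\|\nabla\chi\|/r\ge d\|\chi\|/(2r^2)$.
\end{proof}

\subsection{A Harnack inequality for dual solutions}

\begin{defn}
Let $\rho$ be a quadratic polynomial on $\R^m\times\R^d$ such that $y$ is bounded on $\{\rho\ge0\}$, and let $\Gamma\ge0$. We denote by $\mathcal M(\rho,\Gamma)$ the cone of nonnegative Radon measures $\mu$ carried by $\{\rho\ge0\}$ such that
\begin{equation}\label{dualsol}
\int(\Delta^2-\Gamma)(\rho^2f)\,d\mu=0
\end{equation}
for every $f\in C^4(\R^n)$ that vanishes for large $|x|$.
\end{defn}

By Lemma \ref{dual}, a nonnegative eigenfunction of an ellipsoid is the density of such a measure.

\begin{lemma}\label{harnack}
For every $K\ge1$ there are $\delta>0$, $C>0$ and $0<r_0<r_1<1$, depending only on $K$ and $n$, with the following property. Let $z\in\R^m$ and $0\le\Gamma\le K$. Assume that on $\{\rho\ge0\}\cap\{|x-z|\le1\}$,
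\begin{equation}\label{hyp}
\rho+|\nabla\rho|+|\nabla^2\rho|\le K,\qquad \rho^2+|\nabla\rho|^2\ge 1/K,\qquad |\nabla_x\rho|\le\delta .
\end{equation}
Then every $\mu\in\mathcal M(\rho,\Gamma)$ satisfies
$$\mu(\{|x-z|\le r_1\})\le C\mu(\{|x-z|\le r_0\}).$$
\end{lemma}

\begin{proof}
Let $\xi=1-|x-z|^2$ and $f=\xi_+^5$, which is of class $C^4$. Since $|\nabla\xi|^2=4(1-\xi)$, for $0<\xi\le1$ we have
$$\Delta^2f=1920\,\xi+O(\xi^2),\qquad \Delta f=80\,\xi^3+O(\xi^4),$$
as well as $\nabla\Delta f=O(\xi^2)$, $\nabla^2f=O(\xi^3)$ and $\nabla f=O(\xi^4)$. We apply \eqref{product} with $P=\rho^2$ at a point where $\rho\ge0$ and $\xi>0$, and we write $q=\rho/\xi\ge\rho$. As $f$ depends only on $x$, and we may assume $\delta\le1$,
\begin{align*}
P\Delta^2f&=1920\,q^2\xi^3+O(q^2\xi^4), & \nabla P\cdot\nabla\Delta f&=O(\delta q\xi^3),\\
2\Delta P\,\Delta f&=320\,|\nabla\rho|^2\xi^3+O((1+q)\xi^4), & \nabla^2P:\nabla^2f&=O(\delta^2\xi^3+q\xi^4).
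\end{align*}
The remaining terms of \eqref{product}, and the term $\Gamma Pf$, are $O(\xi^4)$. All constants depend only on $K$ and $n$. By \eqref{hyp}, $1920q^2+320|\nabla\rho|^2\ge q^2+1/K$, so
$$(\Delta^2-\Gamma)(\rho^2f)\ge\xi^3\Big(\frac1K-C'(\xi+\delta)\Big)(1+q^2).$$
Fix $\delta\in(0,1/2)$ with $4KC'\delta\le1$. Then the left-hand side is at least $\xi^3/(2K)$ for $0<\xi\le\delta$. It is bounded for $\xi\ge\delta$ and vanishes for $\xi\le0$. Thus \eqref{dualsol} gives
$$\mu(\{\delta/2\le\xi\le\delta\})\le C''\mu(\{\xi\ge\delta\}),$$
and the lemma follows with $r_0=\sqrt{1-\delta}$ and $r_1=\sqrt{1-\delta/2}$.
\end{proof}

Write $M_\mu(z)=\mu(\{|x-z|\le r_0\})$. The lemma implies $M_\mu(z')\le CM_\mu(z)$ when $|z-z'|\le r_1-r_0$. By iteration, if \eqref{hyp} holds for all centres on the segment $[z,z']$, then
\begin{equation}\label{chain}
M_\mu(z')\le C_1e^{C_1|z-z'|}M_\mu(z),\qquad C_1=C_1(K,n).
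\end{equation}

\subsection{A Liouville theorem in thin cylinders}

\begin{prop}\label{liouville}
Let $\rho(y)=\rho_0-\sum_{j=1}^d y_j^2/b_j^2$ with $\rho_0>0$, and assume that $\omega=\{\rho>0\}\subset\R^d$ is contained in $\{|y|\le r\}$. If $0\le4\Gamma r^4<d^2$, then $\mathcal M(\rho,\Gamma)=\{0\}$, where $\rho$ is viewed as a function on $\R^m\times\R^d$.
\end{prop}

\begin{proof}
Suppose that the cone contains a nonzero measure.

\medskip
\noindent{\bf Step 1.} \emph{A solution that is exponential in $x$.} For a suitable $K$, condition \eqref{hyp} holds for all $z$, hence so does \eqref{chain}. Fix $\eta\in C_c(\R^m)$ with $\eta\ge0$ and $\eta=1$ on $\{|x|\le r_0\}$. By \eqref{chain}, every nonzero $\mu$ in the cone has $\int\eta(x)\,d\mu\ge M_\mu(0)>0$, and the convex set
$$\mathcal K=\Big\{\mu\in\mathcal M(\rho,\Gamma):\ \int\eta(x)\,d\mu=1\Big\}$$
is locally uniformly bounded in mass. It is therefore nonempty and compact for the vague topology.

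Let $\tau_s\mu$ be the image of $\mu$ under $(x,y)\mapsto(x+s,y)$. The cone is invariant under $\tau_s$. For each basis vector $e_i$ of $\R^m$, the map
$$T_i\mu=\frac{\tau_{e_i}\mu}{\int\eta\,d(\tau_{e_i}\mu)}$$
is continuous from $\mathcal K$ to $\mathcal K$. By the Schauder--Tychonoff theorem $T_1$ has a fixed point, so for some $\lambda_1\in\R$ the set $\{\mu\in\mathcal K:\tau_{e_1}\mu=e^{-\lambda_1}\mu\}$ is nonempty. This set is convex, compact and invariant under $T_2,\dots,T_m$. Repeating the argument, we obtain $\mu\in\mathcal K$ and $\lambda\in\R^m$ with $\tau_{e_i}\mu=e^{-\lambda_i}\mu$ for all $i$.

The map $s\mapsto e^{\lambda\cdot s}\tau_s\mu$ is then $\Z^m$-periodic. Its mean $\bar\mu$ over $[0,1]^m$ is a nonzero element of the cone, and $\tau_s\bar\mu=e^{-\lambda\cdot s}\bar\mu$ for all $s\in\R^m$. Consequently
$$\bar\mu=e^{\lambda\cdot x}\,dx\otimes\nu,$$
where $\nu$ is a nonzero finite nonnegative measure on $\overline\omega$.

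\medskip
\noindent{\bf Step 2.} \emph{The contradiction.} By Lemma \ref{rellich} and the assumption on $\Gamma$, the operator $(\Delta_y+|\lambda|^2)^2-\Gamma$ has trivial kernel in $H^2_0(\omega)$. The Fredholm alternative and elliptic regularity provide $\chi\in C^\infty(\overline\omega)$ with
$$\big((\Delta_y+|\lambda|^2)^2-\Gamma\big)\chi=1\ \text{ in }\omega,\qquad\chi=|\nabla\chi|=0\ \text{ on }\partial\omega .$$
Since $\nabla\rho\ne0$ on $\partial\omega$, we can write $\chi=\rho^2g$ with $g\in C^\infty(\R^d)$. Take $f=\zeta(x)g(y)$ in \eqref{dualsol}, where $0\le\zeta\in C_c^\infty(\R^m)$ and $\zeta\ne0$. Integrating by parts in $x$, we get
$$0=\nu(\overline\omega)\int e^{\lambda\cdot x}\zeta\,dx>0,$$
which is absurd.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume that the statement is false. After scaling and rigid motions, there are centred ellipsoids $E_k$ with semi-axes $a_{1,k}\ge\dots\ge a_{n,k}=1$ and $a_{1,k}\to\infty$, which have first eigenfunctions $\varphi_k\ge0$. Each $E_k$ contains the unit ball, so the numbers $\Gamma_k=\Gamma_1(E_k)$ are bounded. Along a subsequence, $\Gamma_k\to\Gamma$, the first $m$ semi-axes tend to infinity, and the other $d=n-m\ge1$ converge to numbers $b_1\ge\dots\ge b_d=1$.

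Choose $t\in(0,1)$ so that $r=b_1\sqrt{1-t^2}$ satisfies $4\Gamma r^4<d^2$. We move the origin to the point $ta_{1,k}e_1$ of the longest axis. Then $E_k=\{\rho_k>0\}$, where
$$\rho_k=1-\Big(t+\frac{x_1}{a_{1,k}}\Big)^2-\sum_{i=2}^m\frac{x_i^2}{a_{i,k}^2}-\sum_{j=1}^d\frac{y_j^2}{a_{m+j,k}^2}\ \longrightarrow\ \rho=1-t^2-\sum_{j=1}^d\frac{y_j^2}{b_j^2}$$
coefficient by coefficient. The variable $y$ is bounded on $E_k$, uniformly in $k$. Hence there is a $K$ such that, for each bounded set of centres $z$, condition \eqref{hyp} holds for $\rho_k$ when $k$ is large.

Let $\eta$ be as in the previous proof, for the radius $r_0$ given by this $K$. Let $\mu_k$ be the measure with density $\varphi_k/\int\eta\varphi_k$. The denominator is positive by analyticity, and $\mu_k\in\mathcal M(\rho_k,\Gamma_k)$ by Lemma \ref{dual}. Since $M_{\mu_k}(0)\le1$, estimate \eqref{chain} bounds the mass of $\mu_k$ on each compact set for large $k$. A subsequence thus converges vaguely to a measure $\mu$ carried by $\{\rho\ge0\}$, with $\int\eta\,d\mu=1$. For fixed $f$, the functions $(\Delta^2-\Gamma_k)(\rho_k^2f)$ converge locally uniformly, so $\mu\in\mathcal M(\rho,\Gamma)$. This contradicts Proposition \ref{liouville}.
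\end{proof}

\section{Counting nodal domains}\label{sec-nodal}

We now turn to the domains \eqref{stretched}. By scaling we may assume $\max w=1$, and we extend $w$ by zero to $\R$. For a function $v$ on $\R^2$ and $j\in\Z$ we write
$$|v|_j:=\|v\|_{L^2((j,j+1)\times\R)} .$$

\begin{lemma}\label{even}
For large $a$ we have $(\pi/2)^4\le\Gamma_1(\Omega_a)\le35$, and every first eigenfunction of $\Omega_a$ is even in $y$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{upper} with $h=0.98$ and $l$ large. For $v\in H^2_0(\Omega_a)$ we have $\int|\Delta v|^2=\int|\nabla^2v|^2\ge\int v_{yy}^2$. Since $v$ vanishes for $y=\pm1$, this is at least $(\pi/2)^4\int v^2$. If $v$ is odd in $y$, it also vanishes for $y=0$, and the bound improves to $\pi^4\int v^2$. As $\pi^4>35$, the odd part of a first eigenfunction is zero.
\end{proof}

\subsection{Even modes of the strip}

For $h>0$ and $\Gamma>0$, we call $\lambda\in\C$ an \emph{exponent} of $(h,\Gamma)$ if there is an even function $\chi\ne0$, called a \emph{profile}, such that
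\begin{equation}\label{pencil}
(\partial_y^2+\lambda^2)^2\chi=\Gamma\chi\ \text{ in }(-h,h),\qquad\chi(\pm h)=\chi'(\pm h)=0 .
\end{equation}
By scaling, $\lambda$ is an exponent of $(h,\Gamma)$ if and only if $h\lambda$ is an exponent of $(1,\Gamma h^4)$.

\begin{lemma}\label{exponents}
There is a constant $B>0$ such that the following holds whenever $0<\Gamma h^4\le35$ and $\lambda$ is an exponent of $(h,\Gamma)$ with profile $\chi$.
\begin{enumerate}
\item If $\Gamma h^4<1/4$, then $\lambda^2\notin\R$.
\item If $\lambda^2\notin\R$, then $\chi(0)\ne0$.
\item $|\re\lambda|\ne B/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $h=1$.

(1) If $\lambda^2$ is real, we can take $\chi$ real. Then $\Gamma\|\chi\|^2=\|\chi''+\lambda^2\chi\|^2\ge\|\chi\|^2/4$ by Lemma \ref{rellich}.

(2) Choose $p,q\in\C$ with $p^2=\lambda^2+\sqrt\Gamma$ and $q^2=\lambda^2-\sqrt\Gamma$. Since $p^2\ne q^2$, the even solutions of the differential equation in \eqref{pencil} are spanned by $\cos py$ and $\cos qy$. If $\chi(0)=0$, then $\chi$ is a multiple of $\cos py-\cos qy$, and the boundary conditions read
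$$\cos p=\cos q,\qquad p\sin p=q\sin q .$$
The first equation gives $\sin^2p=\sin^2q$, and then the second gives $(p^2-q^2)\sin^2p=0$. Thus $p\in\pi\Z$, and $\lambda^2$ is real.

(3) For any exponent, the boundary conditions imply $p\sin p\cos q=q\sin q\cos p$. With $z=p+q$ and $\theta=p-q\ne0$, this is equivalent to
$$\sin z+z\,\frac{\sin\theta}{\theta}=0 .$$
If $|\lambda|$ is large, we can choose $p,q=\lambda+O(1/|\lambda|)$, uniformly for $\Gamma\le35$. Then $z=2\lambda+O(1/|\lambda|)$ and $\theta=O(1/|\lambda|)$, so
\begin{equation}\label{asym}
\sin z+z=O(1/|\lambda|).
\end{equation}
Let $B=\pi/4+N\pi$, with $N$ a large integer. If $\re\lambda=B$, then $\sin(\re z)>0$, and
$$\re(\sin z+z)=\sin(\re z)\cosh(\im z)+\re z>B .$$
This contradicts \eqref{asym} once $N$ is large enough. The case $\re\lambda=-B$ follows because $-\lambda$ is also an exponent.
\end{proof}

Let $S_h=\R\times(-h,h)$. We denote by $\mathcal S(h,\Gamma)$ the space of real functions $u\in H^2_{loc}(\R^2)$ that are even in $y$, vanish outside $S_h$, solve $\Delta^2u=\Gamma u$ in $S_h$, and satisfy $|u|_j\le Ce^{C|j|}$ for some $C$ and all $j\in\Z$. We set $\mathcal S(0,\Gamma)=\{0\}$.

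We will use the following classical theorem on elliptic problems in cylinders; see \cite{AN,Ko} and \cite[Chapter 5]{KMR}. The values of $\lambda$ for which \eqref{pencil} has a nonzero solution, even or not, are finite in number in each vertical strip of $\C$. Suppose that none of them lies on the lines $\re\lambda=\pm K$. Let $u_\pm$ satisfy the clamped conditions on $\partial S_h$, with $e^{\mp Kx}u_\pm\in H^4(S_h)$ and $(\Delta^2-\Gamma)u_+=(\Delta^2-\Gamma)u_-$. Then $u_+-u_-$ is a finite sum
\begin{equation}\label{expansion}
\sum_\lambda e^{\lambda x}\sum_{l=0}^{n_\lambda}x^l\chi_{\lambda,l}(y),
\end{equation}
where the $\lambda$ are distinct, the $\chi_{\lambda,l}$ are smooth on $[-h,h]$, and each leading coefficient $\chi_{\lambda,n_\lambda}$ is a nonzero solution of \eqref{pencil}.

\begin{prop}\label{strip}
Let $0<\Gamma h^4\le35$ and $u\in\mathcal S(h,\Gamma)$. Each of the following conditions implies $u=0$.
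\begin{enumerate}
\item $\Gamma h^4<1/4$ and $\sup_j|u|_j<\infty$.
\item $\sup_j e^{Bj/h}|u|_j<\infty$.
\item $\Gamma h^4<1/4$ and $u(x,0)\ge0$ for all $x\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
By elliptic regularity up to the boundary, the $H^4$ norms of $u$ on the sets $(j,j+1)\times(-h,h)$ grow at most exponentially. Let $\eta(x)$ be smooth, equal to $0$ for $x<0$ and to $1$ for $x>1$. The theorem just quoted applies to $u_+=\eta u$ and $u_-=(\eta-1)u$ for a suitable large $K$. Hence $u$ has the form \eqref{expansion}. This representation is unique, so its coefficients are even. Thus each $\lambda$ in it is an exponent, with profile $\chi_{\lambda,n_\lambda}$.

Suppose $u\ne0$, and let $\lambda$ occur in \eqref{expansion}. Then $\lambda$ also occurs in the exponential polynomial $x\mapsto\int u(x,y)\overline{\chi_{\lambda,n_\lambda}(y)}\,dy$. By Lemma \ref{exppoly}(1), condition (1) forces $\re\lambda=0$, and condition (2) forces $\re\lambda=-B/h$. Both conclusions are excluded by Lemma \ref{exponents}.

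Under condition (3), parts (1) and (2) of Lemma \ref{exponents} show that $u(\cdot,0)$ is a nonzero exponential polynomial with no real exponent. It takes negative values by Lemma \ref{exppoly}(2), a contradiction.
\end{proof}

\subsection{Compactness for translated eigenfunctions}

\begin{lemma}\label{compact}
Let $a_k\to\infty$, and let $\varphi_k$ be first eigenfunctions of $\Omega_{a_k}$ with $\Gamma_1(\Omega_{a_k})\to\Gamma$. Let $j_k\in\Z$ satisfy $j_k/a_k\to\tau$, and let $N_k>0$. Assume that for some $C$,
$$\limsup_{k\to\infty}\frac{|\varphi_k|_{j_k+i}}{N_k}\le Ce^{C|i|}\qquad\text{for each }i\in\Z .$$
Then a subsequence of $\varphi_k(j_k+\cdot,\cdot)/N_k$ converges locally uniformly in $\R^2$ to a function $u\in\mathcal S(w(\tau),\Gamma)$.
\end{lemma}

\begin{proof}
We first prove a Caccioppoli inequality. Let $\varphi$ solve \eqref{eigen} with eigenvalue $\Gamma'\le35$, and let $\zeta=\eta(x)^2$ with $\eta\in C_c^\infty(\R)$, so that $\zeta'^2\le C\zeta$. Testing the equation with $\zeta^2\varphi$, we obtain
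$$\int|\Delta(\zeta\varphi)|^2=\Gamma'\int\zeta^2\varphi^2+\int(2\zeta'\varphi_x+\zeta''\varphi)^2-2\int\zeta'^2\varphi\,\Delta\varphi .$$
After one integration by parts in the last term, the right-hand side is bounded by
$$C\int\zeta|\nabla\varphi|^2+C\int_{\{x\in\operatorname{supp}\eta\}}\varphi^2 .$$
On the other hand,
$$\int\zeta|\nabla\varphi|^2=-\int\varphi\,\Delta(\zeta\varphi)+\frac12\int\zeta''\varphi^2 .$$
By Young's inequality,
$$\int|\nabla^2(\zeta\varphi)|^2=\int|\Delta(\zeta\varphi)|^2\le C(\eta)\int_{\{x\in\operatorname{supp}\eta\}}\varphi^2 ,$$
and the constant is unchanged if $\eta$ is translated.

The normalized translates vanish for $|y|\ge1$, and by this inequality they are bounded in $H^2_{loc}(\R^2)$. A subsequence converges weakly in this space, and locally uniformly by the compact Sobolev embedding. The limit $u$ is even in $y$ by Lemma \ref{even}, and it inherits the growth bound. Finally, $w((j_k+x)/a_k)\to w(\tau)$ locally uniformly in $x$. Hence $u$ vanishes for $|y|\ge w(\tau)$ and solves $\Delta^2u=\Gamma u$ for $|y|<w(\tau)$.
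\end{proof}

\subsection{Oscillation along the axis}

Since $w(\pm1)=0$, we can fix $-1<t_0<0<t_1<t_2<1$ such that
\begin{equation}\label{narrow}
35\,w^4<1/4\qquad\text{on }[-1,t_0]\cup[t_1,1].
\end{equation}

\begin{prop}\label{oscillation}
There is an integer $L\ge1$ such that, for all $a\ge L$, every first eigenfunction $\varphi$ of $\Omega_a$ and every integer $J\in[t_1a,t_2a]$, the function $\varphi(\cdot,0)$ takes both signs in $(J-L,J+L)$.
\end{prop}

\begin{proof}
Otherwise there are $a_k\ge k$, first eigenfunctions $\varphi_k$ of $\Omega_{a_k}$ and integers $J_k\in[t_1a_k,t_2a_k]$ such that, after changing the sign of $\varphi_k$ if necessary,
\begin{equation}\label{onesign}
\varphi_k(x,0)\ge0\qquad\text{for }|x-J_k|<k .
\end{equation}
We pass to subsequences without further mention. By Lemma \ref{even} we may assume $\Gamma_1(\Omega_{a_k})\to\Gamma\in(0,35]$ and $J_k/a_k\to t\in[t_1,t_2]$. Our aim is to normalize $\varphi_k$ near $J_k$ so that Lemma \ref{compact} yields a nonzero limit.

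\medskip
\noindent{\bf Step 1.} \emph{The decay is at most exponential.} Define the weight
$$\Phi_k(x)=0\quad\text{for }x\le t_0a_k,\qquad \Phi_k(x)=\int_{t_0a_k}^x\frac{B\,ds}{w(s/a_k)}\quad\text{for }t_0a_k\le x\le t_2a_k .$$
It is nondecreasing and Lipschitz, with a constant $K$ independent of $k$. Let $j_k$ maximize $e^{\Phi_k(j)}|\varphi_k|_j$ over the integers $j\le J_k$. The maximum is positive, and
\begin{equation}\label{record}
|\varphi_k|_{j_k+i}\le e^{\Phi_k(j_k)-\Phi_k(j_k+i)}\,|\varphi_k|_{j_k}\qquad\text{for all }i\le J_k-j_k .
\end{equation}
We claim that $J_k-j_k$ is bounded. Suppose that $J_k-j_k\to\infty$, and let $\tau=\lim j_k/a_k\in[-1,t]$. Lemma \ref{compact} with $N_k=|\varphi_k|_{j_k}$ gives $u\in\mathcal S(w(\tau),\Gamma)$ with $|u|_0=1$. In particular $w(\tau)>0$.

If $j_k-t_0a_k$ is bounded above, then $\tau\le t_0$ and $\Phi_k(j_k)$ is bounded. Since $\Phi_k\ge0$, estimate \eqref{record} shows that $\sup_i|u|_i<\infty$. This contradicts Proposition \ref{strip}(1), in view of \eqref{narrow}.

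If instead $j_k-t_0a_k\to+\infty$, then $\Phi_k(j_k+i)-\Phi_k(j_k)\to Bi/w(\tau)$ for each $i\in\Z$. Hence $|u|_i\le e^{-Bi/w(\tau)}$ for all $i$, which contradicts Proposition \ref{strip}(2). The claim is proved.

\medskip
\noindent{\bf Step 2.} \emph{There is no growth towards the tip.} Let $l_k$ maximize $|\varphi_k|_j$ over the integers $j\ge j_k$, and put $N_k=|\varphi_k|_{l_k}\ge|\varphi_k|_{j_k}>0$. We claim that $l_k-j_k$ is bounded. If $l_k-j_k\to\infty$, we apply Lemma \ref{compact} at $l_k$. We obtain $u\in\mathcal S(w(\tau),\Gamma)$ with $\sup_i|u|_i=|u|_0=1$, where now $\tau=\lim l_k/a_k\in[t,1]$. This again contradicts Proposition \ref{strip}(1) and \eqref{narrow}.

\medskip
\noindent{\bf Step 3.} \emph{Conclusion.} By \eqref{record} for $i<0$, and by the choice of $l_k$ for $i\ge0$,
$$|\varphi_k|_{j_k+i}\le e^{K|i|}N_k\qquad\text{for all }i\in\Z .$$
So $\varphi_k(j_k+\cdot,\cdot)/N_k$ converges locally uniformly to some $u\in\mathcal S(w(t),\Gamma)$. By Step 2 we have $|u|_i=1$ for some $i$. By Step 1 and \eqref{onesign}, $u(x,0)\ge0$ for every $x\in\R$. This contradicts Proposition \ref{strip}(3).
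\end{proof}

\subsection{From sign changes to nodal domains}

It remains to count the nodal domains that meet an axis of symmetry. This is a familiar topological argument; compare \cite{GRS}.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $a$ be large and let $\varphi$ be a first eigenfunction of $\Omega_a$. We apply Proposition \ref{oscillation} to integers $J\in[t_1a,t_2a]$ spaced $2L$ apart. This gives points $x_1<\dots<x_N$, with
$$N\ge\frac{(t_2-t_1)\,a}{2L}-1,$$
such that the values $\varphi(x_i,0)$ are nonzero and alternate in sign. Divide $\{1,\dots,N\}$ into classes according to the nodal domain containing $(x_i,0)$, and let $D$ be the number of classes. Consecutive indices lie in different classes.

Since $\varphi$ is even in $y$, two points of the axis in the same nodal domain are joined by a path in that nodal domain which stays in $\{y\ge0\}$. Two paths in this half-plane must meet if their endpoints interlace on the axis. Hence two distinct classes never interlace.

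Let $i<i'$ be successive elements of one class. Then $i<i+1<i'$, and the class of $i+1$ lies strictly between $i$ and $i'$. So $i+1$ is the smallest element of its class. There are $N-D$ such pairs $(i,i')$, and they determine distinct classes, none of which contains $1$. Therefore $N-D\le D-1$, and $\varphi$ has at least $(N+1)/2$ nodal domains.
\end{proof}

\appendix

\section{Exponential polynomials}\label{app}

\begin{lemma}\label{exppoly}
Let $f(x)=\sum_{\lambda\in\Lambda}e^{\lambda x}P_\lambda(x)$, where $\Lambda\subset\C$ is finite and nonempty and each $P_\lambda$ is a nonzero polynomial.
\begin{enumerate}
\item If $\beta\in\R$ and $\|f\|_{L^2(j,j+1)}\le Ce^{-\beta j}$ for all $j\in\Z$, then $\re\lambda=-\beta$ for all $\lambda\in\Lambda$.
\item If $f$ is real valued and $\Lambda\cap\R=\emptyset$, then $f$ takes both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $\re s$, the Laplace transform $F(s)=\int_0^\infty f(x)e^{-sx}\,dx$ coincides with a rational function whose set of poles is exactly $\Lambda$.

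In case (1) the integral is holomorphic for $\re s>-\beta$, so $\re\lambda\le-\beta$ for all $\lambda\in\Lambda$. The same argument applied to $f(-x)$ gives the opposite inequality.

In case (2), suppose for instance that $f\ge0$. The abscissa of convergence of the integral is finite, because $F$ has a pole. By Landau's theorem \cite[Chapter II, \S5]{Wid}, the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point of that transform. Thus $F$ has a real pole, contrary to the assumption.
\end{proof}

\end{document}
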